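\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\title{Round and shuffle: a one-page proof that\\ 3-wise independent walks can reach $\sqrt n\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Narayanan proved that a walk with $n$ 3-wise independent $\pm1$ steps can reach distance $\Omega(\sqrt n\log n)$ from the origin, in expectation and with constant probability. We give a self-contained one-page proof: take a random row of an explicit matrix with orthogonal columns, round its entries, and use them as the sums of randomly shuffled blocks of signs. No correlation has to be estimated or corrected. The resulting walk reaches distance $\Omega(\sqrt n\log n)$ on every outcome. Its expected maximum is $\frac1{2\pi}\sqrt n\ln n+O(\sqrt n)$, and we show that the constant $\frac1{2\pi}$ is optimal.
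\end{abstract}

\section{Introduction}

A \emph{fair sign} is a uniformly random element of $\{-1,1\}$. Random variables are \emph{$k$-wise independent} if any $k$ or fewer of them are independent. For a walk with steps $h_1,\dots,h_n$, write
\[
S_t=h_1+\dots+h_t,\qquad M=\max_{0\le t\le n}|S_t|.
\]

\paragraph{Known results.}
The Rademacher--Menshov inequality gives $\E M^2=O(n\log^2n)$ for pairwise independent fair signs. The main theorem of Narayanan \cite[Theorem~1]{N} is the matching lower bound:
\begin{quote}\itshape
There are 3-wise independent fair signs with $\E M=\Omega(\sqrt n\log n)$, and indeed with $M=\Omega(\sqrt n\log n)$ with probability bounded below by a positive constant.
\end{quote}
In contrast, 4-wise independence forces $\E M=O(\sqrt n)$ \cite{BPTree}.

The lower bound has older relatives in the theory of orthogonal series. Menshov \cite{Me} showed that the logarithm is needed for general orthonormal systems, with an example based on the Hilbert matrix $1/(r-c)$. Other such examples are due to Paszkiewicz and Solodov (see \cite{So}), and one with leading constant $1/\pi$ is due to Chobanyan, Levental and Salehi (see \cite{Be}). Kashin \cite{Ka} showed that the Rademacher--Menshov theorem remains sharp for $\pm1$-valued systems, and Tandori \cite{Ta} simplified his proof.\footnote{I cite \cite{Ka,Ta} from memory and did not have access to their texts. The step-by-step comparison below is with \cite{N}.} Orthogonal signs become 3-wise independent after a global random sign flip, so Kashin's work anticipates the phenomenon. Recently Lewko \cite{Le} obtained the full logarithm for a rearranged Walsh system. That bound is for the $L^2$ norm of the maximal function, which by itself does not give a lower bound in expectation or in probability.

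\paragraph{What is new.}
The main contribution is a short proof of Narayanan's theorem, in the following stronger form.

\begin{theorem}\label{lower}
Let $n\ge2$, and let $m$ be the largest integer with $m(m+1)\le n$. There are 3-wise independent fair signs $h_1,\dots,h_n$ such that
\[
\E M\ \ge\ \frac{m\ln m}{\pi},
\qquad\text{and}\qquad
M\ \ge\ \frac{m\ln m}{2\pi}-\frac{3m}{2}\quad\text{on every outcome.}
\]
\end{theorem}

Since $\sqrt n-2<m<\sqrt n$, this gives both assertions of Narayanan's theorem, with probability $1$ in place of a constant. It also gives $\E M\ge\frac1{2\pi}\sqrt n\ln n-O(\log n)$, which is optimal up to $O(\sqrt n)$:

\begin{theorem}\label{upper}
Any $n\ge2$ pairwise independent fair signs satisfy $(\E M^2)^{1/2}\le\frac1{2\pi}\sqrt n\ln n+3\sqrt n$.
\end{theorem}

To my knowledge, the bound on every outcome and the sharp constant $\frac1{2\pi}$ are new.

The proof in \cite{N} passes through five distributions. It starts with correlated signs, estimates the decay of their correlations, and bounds the sum of the absolute correlations. It then mixes in one family of distributions to cancel correlations between blocks, and another to cancel correlations within blocks. Here both estimates and both corrections disappear, because the steps are exactly uncorrelated from the start.

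Section~\ref{main} contains the entire proof of Theorem~\ref{lower}. Section~\ref{sharp} proves Theorem~\ref{upper}. For completeness, an appendix recovers the classification of moments \cite[Theorem~6]{N} that summarizes Narayanan's paper.

\paragraph{Credit for the ingredients.}
The harmonic drift on the two sides of a random point goes back to Menshov. It is also used in \cite{N}, as are blocks of length about $\sqrt n$ and the final sign flip. The cosecants below appear in Mathias's work on triangular truncation \cite{Ma}. The rounding rule is known in signal processing as triangular dither \cite{W}. Controlling exchangeable signs through the moments of their sum is a standard device.

\section{Proof of Theorem \ref{lower}}\label{main}

We may assume that $n=m(m+1)$, since appending independent fair signs preserves 3-wise independence and cannot decrease $M$. Split the steps into $m$ consecutive blocks of length $m+1$.

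\paragraph{1. Choose a row.}
Consider the $m\times m$ matrix
\[
A_{rc}=\frac{1}{\sin\bigl(\pi(r-c+\frac12)/m\bigr)},\qquad 1\le r,c\le m .
\]
The matrix $A/m$ is orthogonal. To see this, take the unit vectors $v(x)=m^{-1/2}\bigl(e^{\pi\ii(2j+1)x/m}\bigr)_{j=0}^{m-1}$ and sum a geometric series:
\[
\langle v(x),v(y)\rangle=\frac{e^{2\pi\ii(x-y)}-1}{2\ii m\sin(\pi(x-y)/m)}\qquad(0<|x-y|<m).
\]
Thus $(v(r+\frac12))_{r=1}^m$ and $(v(c))_{c=1}^m$ are orthonormal bases of $\mathbb C^m$, and their transition matrix is $\ii A/m$.

Choose $r\in\{1,\dots,m\}$ uniformly. By orthogonality, $|A_{rc}|\le m$ and $\E[A_{rc}A_{rd}]=m\,\one_{c=d}$.

\paragraph{2. Round.}
Given $r$, do the following independently for each $c$. Write $A_{rc}=u+\delta$ with $u\in\{1-m,3-m,\dots,m-1\}$ and $|\delta|\le1$, and set
\[
Z_c=u-2,\quad u,\quad u+2\qquad\text{with probabilities}\qquad
\frac{(1-\delta)^2}{8},\quad\frac{3-\delta^2}{4},\quad\frac{(1+\delta)^2}{8}.
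\]
Then $Z_c$ is a possible sum of $m+1$ signs, and $|Z_c-A_{rc}|\le3$. Given $r$, the variable $Z_c-u$ has mean $\delta$ and second moment $1+\delta^2$, so $Z_c$ has mean $A_{rc}$ and variance exactly $1$. Hence
\begin{equation}\label{Z}
\E[Z_cZ_d]=(m+1)\,\one_{c=d}.
\end{equation}

\paragraph{3. Shuffle.}
Independently for each $c$, fill block $c$ with a uniformly random string of $m+1$ signs whose sum is $Z_c$. Any two distinct steps are then orthogonal, by \eqref{Z}:
\begin{itemize}
\item If $i,j$ lie in blocks $c\ne d$, then $\E[h_ih_j]=\E[Z_cZ_d]/(m+1)^2=0$.
\item All pairs $i\ne j$ in block $c$ have the same value $\rho=\E[h_ih_j]$, by symmetry. Expanding the square gives $\E Z_c^2=(m+1)+(m+1)m\rho$, so $\rho=0$.
\end{itemize}
Finally, multiply all steps by one independent fair sign. This changes neither $M$ nor the products $h_ih_j$, and it makes all moments of odd degree vanish. So up to three distinct steps $(h_i)_{i\in T}$ take any prescribed values $(\sigma_i)_{i\in T}$ with probability $\E\prod_{i\in T}\frac{1+\sigma_ih_i}2=2^{-|T|}$. The steps are therefore 3-wise independent fair signs.

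\paragraph{4. The walk goes far.}
Row $r$ of $A$ is $(a_r,\dots,a_1,-a_1,\dots,-a_{m-r})$, where $a_j=1/\sin\bigl(\pi(j-\frac12)/m\bigr)$. Since $0<\sin x\le x$ on $(0,\pi)$,
\[
b_s:=a_1+\dots+a_s\ \ge\ \frac m\pi\Bigl(2+\frac12+\dots+\frac1s\Bigr)\ \ge\ \frac m\pi(1+\ln s)\qquad(1\le s\le m).
\]
We have $M\ge Z_1+\dots+Z_r$ and $\E\ln r=\frac1m\ln m!\ge\ln m-1$. Therefore $\E M\ge\E b_r\ge\frac m\pi\ln m$.

For the second bound, let $s=\max(r,m-r)\ge m/2$. On every outcome, either the first $r$ blocks or the last $m-r$ blocks have a total of absolute value at least $b_s-3m\ge\frac m\pi\ln m-3m$. This total is a difference of two positions of the walk, so its absolute value is at most $2M$. \qed

\section{The constant is optimal: proof of Theorem \ref{upper}}\label{sharp}

We use the known square-root factorization of the prefix-sum matrix (see \cite{FHU}). Write $\|X\|_p=(\E|X|^p)^{1/p}$. Let $\gamma_j=4^{-j}\binom{2j}{j}$ be the Taylor coefficients of $(1-x)^{-1/2}$. Squaring the series gives $\sum_{j=0}^s\gamma_j\gamma_{s-j}=1$. Wallis's inequality $\gamma_j^2\le1/(\pi j)$ for $j\ge1$ gives $G:=\sum_{j<N}\gamma_j^2\le2+\frac1\pi\ln N$.

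Let $X_1,\dots,X_N$ be orthogonal random variables, and put $Y_s=\sum_{c\le s}\gamma_{s-c}X_c$. Then
\[
X_1+\dots+X_t=\sum_{s\le t}\gamma_{t-s}Y_s,
\qquad
\sum_{s\le N}\E Y_s^2\le G\sum_c\E X_c^2 .
\]
By Cauchy--Schwarz, every squared partial sum is at most $G\sum_{s\le N}Y_s^2$. Hence
\begin{equation}\label{RM}
\Bigl\|\max_{t\le N}|X_1+\dots+X_t|\Bigr\|_2\le\Bigl(2+\frac{\ln N}{\pi}\Bigr)\Bigl(\sum_c\E X_c^2\Bigr)^{1/2}.
\end{equation}
Apply \eqref{RM} to the sums of the consecutive complete blocks of $\lceil\sqrt n\,\rceil$ steps. There are $N\le\sqrt n$ such blocks, and $\sum_c\E X_c^2\le n$. The walk is always within $\sqrt n$ of its position at the most recent block boundary. Thus $\|M\|_2\le(2+\frac1{2\pi}\ln n)\sqrt n+\sqrt n$. \qed

\appendix
\section{The classification of moments}

Nothing here is needed for Theorems~\ref{lower} and~\ref{upper}. We now define $S_t$ and $M$ from real steps $X_1,\dots,X_n$.

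\begin{theorem}[{\cite[Theorem~6]{N}}]
Let $q\ge p\ge1$ and $k\ge2$ be integers, and let $d=\lfloor k/2\rfloor$. Let the $X_i$ be $k$-wise independent, with $\E X_i=0$ and $\E|X_i|^q\le1$.
\begin{enumerate}
\item[(a)] If $k\ge4$, $q\ge2$ and $p\le2d$, then $\|M\|_p=O(\sqrt{pn})$.
\item[(b)] If $k\le3$ and $p\le2\le q$, then $\|M\|_p=O(\sqrt n\log n)$.
\item[(c)] Otherwise, that is, if $p>2d$ or $p=q=1$, one can have $\E|S_n|^p\ge(n/e)^{(p+1)/2}$.
\end{enumerate}
For large $n$, fair signs attain the orders in (a) and (b).
\end{theorem}

\begin{proof}
Part (b) and its sharpness follow from \eqref{RM} and Theorem~\ref{lower}. Independent signs attain (a), by the central limit theorem.

\emph{Part (a).} We use classical bisection in the style of Billingsley \cite[\S12]{Bi}. The minimum of two adjacent sums is also the key quantity in \cite{Bl,N}. For a set $J$ of indices, put $S(J)=\sum_{i\in J}X_i$. Suppose that for some $s\ge3$ and $K$, all sets $J\subseteq I$ satisfy
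\begin{equation}\label{D}
\|D(J,I)\|_s\le K\sqrt{|I|},\qquad\text{where }D(J,I)=\min\bigl(|S(J)|,|S(I\setminus J)|\bigr).
\end{equation}
For an interval $I=\{a+1,\dots,b\}$, let $R(I)=\max_{a\le t\le b}\min(|S_t-S_a|,|S_t-S_b|)$. Deleting a middle index of $I$ leaves two intervals $I_1,I_2$ of size at most $|I|/2$. Every $S_t$ with $a\le t\le b$ is within $R(I_j)$ of an end position of $I_j$, for some $j$. That position is in turn within $D(I_j,I)$ of $S_a$ or $S_b$. So
\[
R(I)\le\max_{j=1,2}\bigl(R(I_j)+D(I_j,I)\bigr).
\]
Since $R(\emptyset)=0$ and $2^{1/s}(12/\sqrt2+1)\le12$, induction gives $\|R(I)\|_s\le12K\sqrt{|I|}$. Also $M\le R(\{1,\dots,n\})+|S_n|$. It remains to verify \eqref{D} and to bound $\|S_n\|_p$.

If $p\le2$, then $\|S_n\|_p\le\sqrt n$. By 4-wise independence,
\[
\E D(J,I)^4\le\E\bigl[S(J)^2S(I\setminus J)^2\bigr]=\E S(J)^2\cdot\E S(I\setminus J)^2\le|I|^2 ,
\]
so \eqref{D} holds with $s=4$ and $K=1$.

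If $p\ge3$, let $\ell=2\lceil p/2\rceil\le k$. For $\nu\in\{2,\ell\}$ and any functions $f_i$ with $f_i(X_i)\in L^\nu$, the $\nu$th absolute moment of $\sum_{i\in J}(f_i(X_i)-\E f_i(X_i))$ is the same as under full independence. Khintchine's inequality states that $\|\sum\epsilon_ic_i\|_\nu\le(\nu\sum|c_i|^2)^{1/2}$ for independent fair signs $\epsilon_i$. Together with symmetrization and H\"older's inequality, it gives, for nonempty $J$,
\[
\Bigl\|\sum_{i\in J}\bigl(f_i(X_i)-\E f_i(X_i)\bigr)\Bigr\|_\nu
\le2\sqrt{\ell|J|}\,\Bigl(\frac1{|J|}\sum_{i\in J}\E|f_i(X_i)|^\nu\Bigr)^{1/\nu}.
\]
By the Riesz--Thorin theorem, a common bound for the $L^2\to L^2$ and $L^\ell\to L^\ell$ norms of a linear operator also bounds its $L^p\to L^p$ norm. So the display holds for $\nu=p$. Taking $f_i(x)=x$ gives $\|S(J)\|_p\le2\sqrt{(p+1)|J|}$. This bounds $\|S_n\|_p$ and proves \eqref{D} with $s=p$ and $K=2\sqrt{p+1}$.

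\emph{Part (c).} Suppose that $p>2d$. There are $n$ fair signs that are $(2d+1)$-wise independent on a uniform sample space of size at most $2(2n)^d$ \cite{ABI}. After negating some coordinates, one sample point has all signs equal to $1$. Since $d\le(p-1)/2$,
\[
\E|S_n|^p\ge\frac{n^p}{2(2n)^d}\ge(n/2)^{(p+1)/2}.
\]
If $p=q=1$, follow \cite{N}: take independent steps that equal $n$ and $-n$ with probability $\frac1{2n}$ each, and $0$ otherwise. Exactly one step is nonzero with probability $(1-1/n)^{n-1}\ge1/e$, so $\E|S_n|\ge n/e$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABI} N.~Alon, L.~Babai and A.~Itai, A fast and simple randomized parallel algorithm for the maximal independent set problem, \emph{J. Algorithms} 7 (1986).
\bibitem{Be} W.~Bednorz, A note on the Menchov--Rademacher inequality, arXiv:math/0608023.
\bibitem{Bi} P.~Billingsley, \emph{Convergence of Probability Measures}, Wiley, 1968.
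\bibitem{Bl} J.~B{\l}asiok, Optimal streaming and tracking distinct elements with high probability, arXiv:1804.01642.
\bibitem{BPTree} V.~Braverman, S.~Chestnut, N.~Ivkin, J.~Nelson, Z.~Wang and D.~Woodruff, BPTree: an $\ell_2$ heavy hitters algorithm using constant memory, \emph{PODS} 2017.
\bibitem{FHU} H.~Fichtenberger, M.~Henzinger and J.~Upadhyay, Constant matters: fine-grained error bound on differentially private continual observation using completely bounded norms, arXiv:2202.11205.
\bibitem{Ka} B.~S.~Kashin, On Weyl's multipliers for almost everywhere convergence of orthogonal series, \emph{Analysis Math.} 2 (1976).
\bibitem{Le} M.~Lewko, On Kolmogorov's rearrangement problem and Garsia's conjecture, arXiv:2609.18491.
\bibitem{Ma} R.~Mathias, The Hadamard operator norm of a circulant and applications, \emph{SIAM J. Matrix Anal. Appl.} 14 (1993).
\bibitem{Me} D.~Menchoff, Sur les s\'eries de fonctions orthogonales, \emph{Fund. Math.} 4 (1923).
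\bibitem{N} S.~Narayanan, 3-wise independent random walks can be slightly unbounded, arXiv:1807.04910.
\bibitem{So} A.~P.~Solodov, Concerning an example of Paskiewich, \emph{Math. Notes} 78 (2005), 258--263.
\bibitem{Ta} K.~Tandori, Einfacher Beweis eines Satzes von B.~S.~Ka\v{s}in, \emph{Acta Sci. Math. (Szeged)} 39 (1977).
\bibitem{W} R.~Wannamaker, S.~Lipshitz, J.~Vanderkooy and J.~N.~Wright, A theory of nonsubtractive dither, \emph{IEEE Trans. Signal Process.} 48 (2000).
\end{thebibliography}

\end{document}
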